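\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\Ab}{\mathrm{Ab}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\newcommand{\rmods}{\mathrm{mod}\text{-}}
\newcommand{\lmods}{\text{-}\mathrm{mod}}
\newcommand{\Lmods}{\text{-}\mathrm{Mod}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
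\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{The Universal Property of the\\ Auslander-Gruson-Jensen Recollement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dean and Russell proved that, for any ring $R$, the Auslander-Gruson-Jensen functor
$$D_A:\fp(R\Lmods,\Ab)\to(\rmods R,\Ab)^\op$$
belongs to a recollement. We show that their recollement is universal. Every recollement of $\fp(R\Lmods,\Ab)$ whose quotient category has a generator or a cogenerator factors through $D_A$, and these recollements correspond bijectively to the idempotent ideals of $\rmods R$. We prove this in ZFC for countable rings, and for all rings under a hypothesis which follows from the non-existence of $0^\sharp$. For all rings, and in ZFC, we show that purity cannot be replaced by $\lambda$-purity for any uncountable regular $\lambda$ unless $R$ is left pure semisimple. As an application, we remove the set-theoretic hypothesis from the theorem of Cort\'es-Izurdiaga and \v{S}aroch that only pure semisimple rings have enough $\lambda$-pure-injective modules.
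\end{abstract}

\section{Introduction}
We fix a ring $R$. Functors are additive, modules are left $R$-modules unless we say otherwise, and we work in ZFC unless a further hypothesis is named. We write $R\lmods$ and $\rmods R$ for the categories of finitely presented left and right modules, and
$$\cA=\fp(R\Lmods,\Ab)$$
for the abelian category of finitely presented functors on the category of all modules.

A \textbf{recollement of $\cA$} is given by an exact functor $q:\cA\to\cB$ to an abelian category which has fully faithful adjoints $q_!\dashv q\dashv q_*$. These functors determine the whole diagram
\begin{displaymath}
\xymatrix{\Ker(q)\ar[rr]|{\subseteq}&&\cA\ar@<2.5ex>[ll]\ar@<-2.5ex>[ll]\ar[rr]|{q}&&\cB,\ar@<2.5ex>[ll]^{q_*}\ar@<-2.5ex>[ll]_{q_!}}
\end{displaymath}
and $q$ identifies $\cB$ with $\cA/\Ker(q)$ (see \cite{psavit}). We therefore call two recollements \textbf{equivalent} when they have the same kernel.

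The main theorem of Dean and Russell \cite[Theorem 5.1]{dr1} says that the exact functor $D_A:\cA\to(\rmods R,\Ab)^\op$ with $D_A(X,-)=-\otimes X$ has fully faithful adjoints $D_L\dashv D_A\dashv D_R$. Our aim is to strengthen this existence theorem to a classification. Every idempotent ideal $\cI$ of $\rmods R$ gives a recollement
$$D_\cI:\cA\to\left(\frac{(\rmods R,\Ab)}{\{G:G(f)=0\text{ for all }f\in\cI\}}\right)^\op,$$
and the ideal of all morphisms gives $D_A$. In Theorem \ref{main} we prove that \emph{every} recollement of $\cA$ in which $\cB$ has a generator or a cogenerator is equivalent to exactly one $D_\cI$. Thus a restriction on the size of $\cB$, which makes no mention of purity or of direct limits, forces $q$ to factor through $D_A$ and forces $\cB^\op$ to be a Grothendieck category.

For countable rings the proof is in ZFC. For uncountable rings we assume the following.
\begin{itemize}
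\item[(H)] For every infinite regular cardinal $\theta$ there are arbitrarily large cardinals $\kappa$ such that $\cf\kappa\neq\theta$, $2^\kappa=\kappa^+$ and Jensen's principle $\square_\kappa$ holds.
\end{itemize}
If $0^\sharp$ does not exist then, by the covering theorem, $2^\kappa=\kappa^+$ and $\square_\kappa$ hold for every singular strong limit $\kappa$ (see \cite{jech}). So (H) cannot fail without large cardinals in inner models. We do not know whether it can be omitted for uncountable rings.

The closest earlier results are the following.
\begin{enumerate}
\item In \cite{dr2}, Dean and Russell obtain their recollement, and its contravariant analogue due to Krause \cite{krause}, from a general construction with derived functors. This gives sufficient conditions for a recollement to exist.
\item Psaroudakis and Vit\'oria \cite{psavit} and Parra, Saor\'in and Virili \cite{psv}, following Jans, classify the recollements of the category of modules over a ring, or over a small preadditive category, by idempotent ideals. We use this for $(\rmods R,\Ab)$. It does not apply to $\cA$, because $R\Lmods$ is not small.
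\item \v{S}aroch and Trlifaj \cite{st} show that a non-perfect ring does not have enough $\lambda$-pure-injective modules when $\lambda=\aleph_1$ and, if $V=L$, when $\lambda$ is any uncountable regular cardinal. Cort\'es-Izurdiaga and \v{S}aroch \cite{cis} prove that $\lambda$-pure-injective modules are pure-injective if $\lambda=\aleph_1$ or if $0^\sharp$ does not exist. In the absence of $0^\sharp$ they deduce that only pure semisimple rings have enough $\lambda$-pure-injectives.
\end{enumerate}

The third item is relevant because the kernel of $D_A$ comes from the pure-exact sequences, so the obvious place to look for a larger quotient of $\cA$ is $\lambda$-purity. In Corollary \ref{lambda} we prove, for all rings and in ZFC, that for uncountable regular $\lambda$ this gives a recollement only when $R$ is left pure semisimple. The same proof gives the last-mentioned theorem of \cite{cis} in ZFC. Their route to it is not available in ZFC: given enough strongly compact cardinals, the group $\Z$ is $\lambda$-pure-injective for some $\lambda$ \cite{cis}. We use instead a passage from $\nu$-purity to $\nu^+$-purity which works at every infinite cardinal $\nu$ (Theorem \ref{step}).

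\section{The monomorphisms seen by a recollement}
In this section, we translate the problem into one about morphisms of modules.

We say that $f:X\to E$ \textbf{extends along} $g:X\to Y$ if $f=f'g$ for some $f':Y\to E$. We write $F_g$ for the cokernel of $(g,-):(Y,-)\to(X,-)$. Every object of $\cA$ has this form, and the Yoneda lemma gives
\begin{equation}\label{yoneda}
(F_g,F)\cong\Ker F(g)\qquad(F\in\cA).
\end{equation}

A \textbf{system over $X$} is a set $\Sigma$ of $R$-linear equations with constants in $X$, each involving finitely many unknowns. Applying $f:X\to E$ to the constants gives a system $f\Sigma$ over $E$. A system over $X$ is \textbf{solvable} if it has a solution in $X$.

\begin{defn}
Let $\nu$ be an infinite cardinal, possibly singular. A system is \textbf{$\nu$-solvable} if all of its subsets of cardinality less than $\nu$ are solvable. A monomorphism $g:X\to Y$ is \textbf{$\nu$-pure} if a system $\Sigma$ over $X$ with $|\Sigma|<\nu$ is solvable whenever $g\Sigma$ is. We write $\cK_\nu$ for the class of functors isomorphic to $F_g$ for some $\nu$-pure monomorphism $g$.
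\end{defn}

So $\aleph_0$-pure means pure, and $\cK_{\aleph_0}=\Ker(D_A)$ by \cite[Lemma 5.3]{dr1}. For $g:X\to Y$, let $\Sigma_g$ be the system over $X$ with unknowns $x_y$ $(y\in Y)$ and equations
$$x_{y+y'}=x_y+x_{y'},\qquad x_{ry}=rx_y,\qquad x_{g(a)}=a.$$
Then $f\Sigma_g$ is solvable if and only if $f$ extends along $g$. In particular, $\Sigma_g$ is $\nu$-solvable if $g$ is $\nu$-pure. The next lemma collects some standard facts.

\begin{lem}\label{basic}
Let $\lambda$ be an infinite regular cardinal, and let $\cA_\lambda$ be the class of functors $F_a$, where $a:A\to B$ is a morphism between modules with fewer than $\lambda$ generators and relations.
\begin{enumerate}
\item A morphism $g$ is a $\lambda$-pure monomorphism if and only if $F(g)$ is injective for all $F\in\cA_\lambda$.
\item The diagonal map from $X$ to its reduced power modulo a proper $\lambda$-complete filter is $\lambda$-pure. If $\Sigma$ is a $\lambda$-solvable system over $X$, then $g\Sigma$ is solvable for some $\lambda$-pure monomorphism $g$.
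\item $\cK_\lambda$ is closed under subobjects in $\cA$.
\item For each cardinal $\rho$ there is a cardinal $\rho'$ such that, in any module, any subset of size at most $\rho$ lies in a $\lambda$-pure submodule of size at most $\rho'$.
\end{enumerate}
\end{lem}
\begin{proof}
For part 1, the assertion that $c:A\to X$ extends along $a$ is the solvability of a system of fewer than $\lambda$ equations. Every such system arises in this way with $A$ and $B$ free, and $(R,-)\in\cA_\lambda$ tests injectivity. Parts 2 and 4 can be found in \cite[Section 4]{cis}.

For part 3, let $g:X\to Y$ be $\lambda$-pure. A subobject of $F_g$ is the image of a map $(X',-)\to F_g$ given by some $c:X\to X'$. This image is isomorphic to $F_{g'}$, where $g':X'\to Y'$ is the pushout of $g$ along $c$. As $c\Sigma_g$ is $\lambda$-solvable, part 2 gives a $\lambda$-pure monomorphism which extends along $g'$. Hence $g'$ is a $\lambda$-pure monomorphism.
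\end{proof}

Note that every $F\in\cA$ preserves products, and lies in $\cA_\lambda$ for all sufficiently large $\lambda$.

\begin{defn}
Let $\cX$ be a class of objects of $\cA$. A morphism of modules $g$ is \textbf{$\cX$-monic} if $F(g)$ is injective for all $F\in\cX$. We call $\cX$ \textbf{admissible} if the following hold.
\begin{itemize}
\item[(A1)] For some regular $\lambda$, every $\lambda$-pure monomorphism is $\cX$-monic.
\item[(A2)] Every module $X$ has an $\cX$-monic morphism $u_X:X\to UX$ which extends along every $\cX$-monic morphism with domain $X$.
\end{itemize}
\end{defn}

A composite of $\cX$-monic morphisms is $\cX$-monic, and if $g'g$ is $\cX$-monic then so is $g$.

\begin{lem}\label{admissible}
Let $q:\cA\to\cB$ give a recollement, and let $\cX=\{q_*B:B\in\cB\}$. Then $g$ is $\cX$-monic if and only if $qF_g=0$, and $\cX$ satisfies \textup{(A2)}. If $\cB$ has a generator or a cogenerator, then $\cX$ is admissible.
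\end{lem}
\begin{proof}
The first claim holds because $\Ker(q_*B)(g)\cong(qF_g,B)$ by \eqref{yoneda}.

Choose an epimorphism $(UX,-)\to q_!q(X,-)$. Its composite with the counit has the form $(u_X,-)$. Since $q$ inverts the counit, $qF_{u_X}=0$. If $g:X\to Y$ has $qF_g=0$, then $(q_!q(X,-),F_g)=0$. Hence the composite $(UX,-)\to(X,-)\to F_g$ is zero, which says that $u_X$ extends along $g$. This proves (A2).

Suppose that $C$ is a cogenerator of $\cB$, and choose $\lambda$ with $q_*C\in\cA_\lambda$. For $K\in\cK_\lambda$ we have $(qK,C)\cong(K,q_*C)=0$ by \eqref{yoneda} and Lemma \ref{basic}(1), so $qK=0$.

Suppose instead that $\cB$ has a generator. Then $\cB$ is well-powered, so the quotients $B_i$ of the generator form a set. Choose $\lambda$ with $q_*B_i\in\cA_\lambda$ for all $i$, so that $(qK,B_i)=0$ for all $K\in\cK_\lambda$. If $K\in\cK_\lambda$ and $qK\neq0$, there is a monomorphism $B_i\to qK$ with $B_i\neq0$. The image $K'$ of the adjoint map $q_!B_i\to K$ satisfies $qK'\cong B_i$. But $K'\in\cK_\lambda$ by Lemma \ref{basic}(3), a contradiction. So (A1) holds in both cases.
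\end{proof}

\begin{defn}
A module $E$ \textbf{detects} $F\in\cA$ if, for every module $X$ and every non-zero $\xi\in FX$, there is a morphism $f:X\to E$ with $F(f)\xi\neq0$.
\end{defn}

The following argument is adapted from Taylor's work on residually small varieties \cite{taylor}.

\begin{lem}\label{detect}
If $\cX$ is admissible, then each $F\in\cX$ is detected by some module.
\end{lem}
\begin{proof}
Write $F=F_a$ with $a:A\to B$. Take $\lambda$ from (A1), and take $\rho'$ from Lemma \ref{basic}(4) with $\rho=|A|$. Let $E$ be the product of the modules $UX_0$, where $X_0$ runs over the modules of size at most $\rho'$, up to isomorphism.

Let $0\neq\xi\in FX$ be represented by $c:A\to X$. Then $c$ factors through a $\lambda$-pure monomorphism $i:X_0\to X$ for one of these $X_0$, so $\xi=F(i)\xi_0$ with $\xi_0\neq0$. By (A1) and (A2), $u_{X_0}=fi$ for some $f:X\to UX_0$. Now $F(f)\xi=F(u_{X_0})\xi_0\neq0$, and $UX_0$ is a direct summand of $E$.
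\end{proof}

\section{The passage from $\nu$-purity to $\nu^+$-purity}
In this section, we show that over a countable ring a functor which is detected by a module sends pure monomorphisms to monomorphisms. We use the functor
$$h:R\Lmods\to((R\lmods)^\op,\Ab),\qquad hX=(-,X)|_{R\lmods}.$$
It is fully faithful, preserves direct limits, and takes pure-exact sequences to exact sequences \cite{cb}.

\begin{defn}
A functor $G:(R\lmods)^\op\to\Ab$ is \textbf{countably cotorsion} if, for every sequence of morphisms $r_n:M_n\to M_{n+1}$ $(n<\omega)$ in $R\lmods$ and all $c_n\in GM_n$, there are $x_n\in GM_n$ with $x_n-G(r_n)x_{n+1}=c_n$ for all $n$.
\end{defn}

\begin{lem}\label{ext}
Let $G$ be countably cotorsion and let $N$ be a module. If $N$ is countably presented, or if $R$ is countable, then $\Ext^1(hN,G)=0$.
\end{lem}
\begin{proof}
A countably presented $N$ is the direct limit of a sequence $(M_n,r_n)$ in $R\lmods$. The telescope $0\to\bigoplus hM_n\to\bigoplus hM_n\to hN\to0$ is a projective resolution, and applying $(-,G)$ gives the claim.

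If $R$ is countable, any $N$ is the union of a continuous chain of pure submodules $N_\alpha$ with $N_0=0$ and with countable, hence countably presented, factors. So $hN$ is the union of a continuous chain with factors $h(N_{\alpha+1}/N_\alpha)$. By Eklof's lemma, $\Ext^1(-,G)$ vanishes on such a union if it vanishes on the factors (see \cite[Lemma 6.2]{gt}; the proof is the same for functor categories).
\end{proof}

Let $m:X^I\to E$ be a morphism and put $\mu=|R|+|E|+\aleph_0$. Over a skeleton of $R\lmods$, the functor $hE$ has at most $\mu$ elements in total. It therefore has at most $2^\mu$ subfunctors, and every descending chain of subfunctors indexed by $\mu^+$ is eventually constant. For $J\subseteq I$, we regard $X^J$ as a direct summand of $X^I$ and write $G_J$ for the image of $h(X^J)$ in $hE$.

\begin{defn}
A subset $J\subseteq I$ is \textbf{negligible} for $m$ if $G_J$ is contained in a countably cotorsion subfunctor of $hE$.
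\end{defn}

The next lemma is in the spirit of Chase's lemma \cite{chase} and of the theory of slender groups \cite[Chapter III]{em}.

\begin{lem}\label{negligible}
Let $(J_\alpha)_{\alpha<\mu^+}$ be subsets of $I$ such that each element of $I$ lies in $J_\alpha$ for only finitely many $\alpha$. Then some $J_\alpha$ is negligible.
\end{lem}
\begin{proof}
Put $J[\beta,\beta')=\bigcup_{\beta\leqslant\alpha<\beta'}J_\alpha$ and $G^\beta=\bigcup_{\beta<\beta'<\mu^+}G_{J[\beta,\beta')}$. The $G^\beta$ form a descending chain of subfunctors of $hE$, so there are $\beta_0$ and $G$ with $G^\beta=G$ for all $\beta\geqslant\beta_0$. As $G_{J_{\beta_0}}\subseteq G$, it is enough to show that $G$ is countably cotorsion.

Let $r_n:M_n\to M_{n+1}$ and $c_n\in GM_n$ be given. Using $G=G^{\beta_n}$, choose recursively $\beta_{n+1}>\beta_n$ and $p_n:M_n\to X^{J[\beta_n,\beta_{n+1})}$ with $mp_n=c_n$. Let $\beta=\sup_n\beta_n<\mu^+$. For each $i\in I$, only finitely many $p_n$ have a non-zero $i$-th component. Hence
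$$z_n=p_n+p_{n+1}r_n+p_{n+2}r_{n+1}r_n+\cdots$$
is a well-defined morphism $M_n\to X^{J[\beta_0,\beta)}$, and $z_n-z_{n+1}r_n=p_n$. The elements $x_n=mz_n$ lie in $GM_n$ and satisfy the required equations.
\end{proof}

\begin{thm}\label{step}
Let $\nu$ be an infinite cardinal, let $g:X\to Y$ be a $\nu$-pure monomorphism and let $E$ be a module. Suppose that $R$ is countable or that $\Coker(g)$ is countably presented. Then there is a $\nu^+$-pure monomorphism $g':X\to Z$ such that every morphism $X\to E$ which extends along $g'$ also extends along $g$. In particular, if $E$ detects $F\in\cA$, then $\Ker F(g)\subseteq\Ker F(g')$.
\end{thm}
\begin{proof}
Put $\mu=|R|+|E|+\aleph_0$, and choose a regular cardinal $\Theta$ larger than $2^\mu$ and $|\Sigma_g|$. Let $I$ be the set of injective partial functions $e$ from $\Theta^+$ to $\nu$. We write $e(\gamma)=\infty$ if $e$ is not defined at $\gamma$, and regard $\infty$ as larger than every ordinal. For each $A\subseteq\Theta^+$ with $|A|\leqslant\nu$, the set of those $e$ which are defined on all of $A$ is non-empty. These sets generate a proper $\nu^+$-complete filter on $I$. Let $Z$ be the corresponding reduced power of $X$. The diagonal map $g':X\to Z$ is $\nu^+$-pure by Lemma \ref{basic}(2).

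Suppose that $f:X\to E$ extends along $g'$. Then $f=m\Delta$, where $\Delta:X\to X^I$ is the diagonal and $m:X^I\to E$ factors through $Z$. For $A\subseteq\Theta^+$ and $\gamma\in\Theta^+\setminus A$, put
$$J(A,\gamma)=\{e\in I:e(\gamma)<\infty\text{ and }e(\gamma)<e(\alpha)\text{ for all }\alpha\in A\}.$$

We claim that, for each $B\subseteq\Theta^+$, there is a set $A\subseteq\Theta^+\setminus B$ with $|A|\leqslant\mu$ such that $J(A,\gamma)$ is negligible for every $\gamma\notin A\cup B$. If not, we can recursively choose distinct $\gamma_\alpha\notin B$ $(\alpha<\mu^+)$ such that none of the sets
$$J_\alpha=J(\{\gamma_\beta:\beta<\alpha\},\gamma_\alpha)$$
is negligible. If some $e$ belonged to $J_{\alpha_n}$ for an infinite sequence $\alpha_0<\alpha_1<\cdots$, then $e(\gamma_{\alpha_0})>e(\gamma_{\alpha_1})>\cdots$ would be an infinite descending sequence of ordinals. So each $e$ lies in only finitely many $J_\alpha$. This contradicts Lemma \ref{negligible} and proves the claim.

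Apply the claim $\Theta$ times, each time taking $B$ to be the union of the sets already found. We obtain pairwise disjoint sets $A_i$ $(i<\Theta)$. Their union has size at most $\Theta$, so we may fix $\gamma\in\Theta^+$ outside it, and then every $J(A_i,\gamma)$ is negligible. Since $\Theta$ is regular and larger than $2^\mu$, a single countably cotorsion subfunctor $G\subseteq hE$ contains $G_{J(A_i,\gamma)}$ for $\Theta$ values of $i$. Assign distinct such values to the equations $\sigma\in\Sigma_g$, and write $A_\sigma$ for the set assigned to $\sigma$.

The subsets $J\subseteq I$ with $G_J\subseteq G$ form an ideal $\mathcal{N}$, possibly improper. It contains every $J(A_\sigma,\gamma)$. It also contains $J_\infty=\{e:e(\gamma)=\infty\}$, because $m$ vanishes on $X^{J_\infty}$. The submodule $W=\bigcup_{J\in\mathcal{N}}X^J$ of $X^I$ is a directed union of direct summands, so it is pure, and $hm$ maps $hW$ into $G$. Therefore $hm$ induces a morphism
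\begin{equation}\label{induced}
h(X^I/W)\cong h(X^I)/hW\to hE/G.
\end{equation}

For $e\in J_\infty$ put $\Sigma(e)=\emptyset$, and for all other $e\in I$ put
$$\Sigma(e)=\{\sigma\in\Sigma_g:e(\alpha)<e(\gamma)\text{ for some }\alpha\in A_\sigma\}.$$
In the second case $|\Sigma(e)|\leqslant|e(\gamma)|<\nu$, since $e$ is injective and the $A_\sigma$ are disjoint. As $\Sigma_g$ is $\nu$-solvable, we can choose, for each $e$, values in $X$ for all of the unknowns so that $\Sigma(e)$ is satisfied. Together these choices give values in $X^I$. Since $e$ is injective and $\gamma\notin A_\sigma$, we have $\sigma\in\Sigma(e)$ for all $e$ outside $J(A_\sigma,\gamma)\cup J_\infty\in\mathcal{N}$. So we have solved $\Delta\Sigma_g$ modulo $W$, which means that the diagonal $X\to X^I/W$ extends along $g$. By \eqref{induced}, the composite of $hf$ with $hE\to hE/G$ extends along $hg$.

Let $N=\Coker(g)$, and let $\eta\in\Ext^1(hN,hE)$ be the pushout of $0\to hX\to hY\to hN\to0$ along $hf$. We have shown that $\eta$ maps to zero in the exact sequence
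$$\Ext^1(hN,G)\to\Ext^1(hN,hE)\to\Ext^1(hN,hE/G).$$
The first term vanishes by Lemma \ref{ext}, so $\eta=0$. Since $h$ is fully faithful, $f$ extends along $g$.

Finally, suppose that $E$ detects $F$ and that $F(g)\xi=0$. For every $w:Z\to E$, the morphism $wg'$ extends along $g$, so $F(w)F(g')\xi=0$. Hence $F(g')\xi=0$.
\end{proof}

\begin{cor}\label{countable}
Let $R$ be countable. If $F\in\cA$ is detected by a module, then $F(g)$ is injective for every pure monomorphism $g$.
\end{cor}
\begin{proof}
Let $g:X\to Y$ be pure and let $F(g)\xi=0$. We construct, for every infinite cardinal $\nu$, a $\nu$-pure monomorphism $g_\nu:X\to Y_\nu$ with $F(g_\nu)\xi=0$. Take $g_{\aleph_0}=g$, and use Theorem \ref{step} at successor cardinals. At an uncountable limit cardinal $\nu$, take
$$g_\nu=(g_{\nu'}):X\to\prod_{\aleph_0\leqslant\nu'<\nu}Y_{\nu'}.$$
This is $\nu'$-pure for every infinite $\nu'<\nu$, hence $\nu$-pure, and $F(g_\nu)\xi=0$ because $F$ preserves products. Now choose a regular $\lambda$ with $F\in\cA_\lambda$. Then $F(g_\lambda)$ is injective, so $\xi=0$.
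\end{proof}

\section{The case of an uncountable ring}
In this section, we use (H) in place of the countability of $R$. The method is the familiar one of constructing almost free objects from squares and diamonds (see \cite{em}). Its outcome is a version, for the morphisms $u_X$, of the result of \cite{cis} that $\lambda$-pure-injective modules are pure-injective in the absence of $0^\sharp$. We need such a version because (A2) does not say that $UX$ is $\lambda$-pure-injective.

Let $\Lambda$ be the set of non-zero limit ordinals below $\kappa^+$. Recall that $\square_\kappa$ provides closed unbounded sets $C_\delta\subseteq\delta$ $(\delta\in\Lambda)$, of order type $\otp C_\delta\leqslant\kappa$, such that $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma<\delta$ is a limit point of $C_\delta$. We then write $\gamma\prec\delta$; this is a tree order on $\Lambda$. We also use Shelah's theorem \cite{shelah}: if $\kappa$ is uncountable and $2^\kappa=\kappa^+$, then $\diamondsuit_S$ holds for every stationary $S\subseteq\{\delta<\kappa^+:\cf\delta\neq\cf\kappa\}$.

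\begin{lem}\label{box}
Assume \textup{(H)}. Let $\theta$ be an infinite regular cardinal, and let $\Sigma$ be the union of an increasing chain $(\Sigma_k)_{k<\theta}$ of solvable systems over $X$. For every module $E$ and every infinite cardinal $\lambda$, there is a $\lambda$-solvable system $\Omega$ over $X$ such that, for all $f:X\to E$, if $f\Omega$ is solvable then so is $f\Sigma$.
\end{lem}
\begin{proof}
Let $V$ be the set of unknowns of $\Sigma$. For a module $M$, let $H_k(M)\subseteq M^V$ be the group of solutions of the homogeneous system associated with $\Sigma_k$. These groups decrease as $k$ increases. Choose solutions $y_k\in X^V$ of $\Sigma_k$, so that $y_l-y_k\in H_k(X)$ for $k\leqslant l$. Choose $\kappa$ as in (H), larger than $\lambda$, $\theta^+$ and $|E^V|$.

The set of $\delta\in\Lambda$ with $\cf\delta=\theta$ and $\delta=\sup\{\gamma:\gamma\prec\delta\}$ is stationary. Indeed, a closed unbounded $C\subseteq\kappa^+$ has a limit point $\beta$ of cofinality $\theta^+$. The set $\{\gamma\in C:\gamma\prec\beta\}$ is closed and unbounded in $\beta$, and its $\theta$-th element is such a $\delta$. There are only $\kappa$ possible order types, so there is a stationary set $S$ of such $\delta$ on which $\otp C_\delta$ has a constant value $\tau$. As $\cf\tau=\theta$, there is a non-decreasing unbounded map $\pi:\tau\to\theta$. Put
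$$P=\{\gamma\in\Lambda:\otp C_\gamma<\tau\},\qquad k(\gamma)=\pi(\otp C_\gamma)\quad(\gamma\in P).$$
If $\gamma\prec\delta\in P\cup S$, then $\gamma\in P$. The function $k$ is non-decreasing along $\prec$, and for $\delta\in S$ the values $k(\gamma)$ with $\gamma\prec\delta$ are unbounded in $\theta$.

By $\diamondsuit_S$, there are functions $d_\delta:\Lambda\cap\delta\to E^V$ $(\delta\in S)$ such that every function $\Lambda\to E^V$ extends some $d_\delta$. Put $\varepsilon_\delta=1$ if $\delta\in S$ and there is $w\in E^V$ with
\begin{equation}\label{guess}
w-d_\delta(\gamma)\in H_{k(\gamma)}(E)\quad\text{for all }\gamma\prec\delta,
\end{equation}
and put $\varepsilon_\delta=0$ for all other $\delta\in\Lambda$. The system $\Omega$ has a $V$-tuple of unknowns $x_\gamma$ for each $\gamma\in\Lambda$, and consists of the linear equations which express
\begin{equation}\label{omega}
x_\delta-x_\gamma-\varepsilon_\delta y_{k(\gamma)}\in H_{k(\gamma)}\qquad(\gamma\prec\delta\in P\cup S).
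\end{equation}

Suppose that $(x_\gamma)$ solves $f\Omega$, and choose $\delta\in S$ with $d_\delta(\gamma)=x_\gamma$ for all $\gamma\in\Lambda\cap\delta$. If $\varepsilon_\delta$ were $0$, then $w=x_\delta$ would satisfy \eqref{guess}, contrary to the definition of $\varepsilon_\delta$. So $\varepsilon_\delta=1$. For $w$ as in \eqref{guess}, we get $x_\delta-w-fy_{k(\gamma)}\in H_{k(\gamma)}(E)$ for all $\gamma\prec\delta$. Thus $x_\delta-w$ solves $f\Sigma$.

It remains to show that $\Omega$ is $\kappa^+$-solvable. For a subset $Q\subseteq\Lambda$ which is closed downwards under $\prec$, a solution on $Q$ means a solution in $X$ of the conditions \eqref{omega} with $\delta\in Q$. Solutions which agree on their common domains combine to a solution on the union. Put $\Lambda_\alpha=\{\gamma\in\Lambda:\gamma\leqslant\alpha\}$. It is enough to prove, by induction on $\beta<\kappa^+$, that for all $\alpha\leqslant\beta$ every solution on $\Lambda_\alpha$ extends to $\Lambda_\beta$. Only the case where $\alpha<\beta$ and $\beta\in\Lambda$ needs an argument.

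We first extend the solution to $\Lambda_\alpha\cup b$, where $b=\{\gamma:\gamma\preceq\beta\}$. Since $b$ is a closed set of ordinals, $b\cap\Lambda_\alpha$ is empty or has a largest element $\gamma_0$. If $\gamma_0$ exists and is not in $P$, then no new element of $b$ lies in $P\cup S$, and any values will do. Otherwise, $b$ contains at most one $\delta\in S$, and this $\delta$ is new. Let $\varepsilon=\varepsilon_\delta$ if there is such a $\delta$, and $\varepsilon=0$ if not. Let $c=x_{\gamma_0}+\varepsilon y_{k(\gamma_0)}$ if $\gamma_0$ exists, and $c=0$ if not. For new $\gamma\in b$, put $x_\gamma=c-\varepsilon y_{k(\gamma)}$ if $\gamma\in P$, and $x_\gamma=c$ otherwise. Then
$$x_\gamma\equiv c-\varepsilon y_{k(\gamma)}\pmod{H_{k(\gamma)}(X)}$$
for all $\gamma\in b\cap P$, old or new, and this gives \eqref{omega} on $b$.

Now let $(\alpha_i)_{i\leqslant\zeta}$ be the increasing enumeration of $\{\alpha\}\cup(C_\beta\setminus\alpha)\cup\{\beta\}$. We extend the solution to $\Lambda_{\alpha_i}\cup b$ by recursion on $i$. At a successor step we have $\alpha_{i+1}<\beta$, so the induction hypothesis extends the solution from $\Lambda_{\alpha_i}$ to $\Lambda_{\alpha_{i+1}}$. This does not conflict with the values on $b$, because $b$ does not meet the interval $(\alpha_i,\alpha_{i+1}]$. At a limit step, $\alpha_i=\sup_{j<i}\alpha_j$ belongs to $b$, so we take the union. At $i=\zeta$ we have a solution on $\Lambda_\beta$.
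\end{proof}

\begin{thm}\label{pure}
Suppose that $R$ is countable or that \textup{(H)} holds. If $\cX$ is admissible, then every pure monomorphism is $\cX$-monic.
\end{thm}
\begin{proof}
For countable $R$, combine Lemma \ref{detect} and Corollary \ref{countable}.

Assume (H), and take $\lambda$ from (A1). Fix a module $X$, and write $u=u_X$ and $v=u_{UX}$. We show, by induction on $|\Sigma|$, that $u\Sigma$ is solvable for every $\aleph_0$-solvable system $\Sigma$ over $X$. This is clear for finite $\Sigma$. An infinite $\Sigma$ is the union of a chain of smaller systems $\Sigma_k$ $(k<\cf|\Sigma|)$, and each $u\Sigma_k$ is solvable by induction. Apply Lemma \ref{box} to $u\Sigma$, with $E$ the codomain of $v$, to get a $\lambda$-solvable system $\Omega$ over $UX$. Since $v$ extends along every $\lambda$-pure monomorphism with domain $UX$, the system $v\Omega$ is solvable by Lemma \ref{basic}(2). Hence $vu\Sigma$ is solvable. But $vu$ is $\cX$-monic, so $u$ extends along $vu$, and therefore $u\Sigma$ is solvable.

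If $g:X\to Y$ is a pure monomorphism, taking $\Sigma=\Sigma_g$ shows that $u$ extends along $g$. Since $u$ is $\cX$-monic, so is $g$.
\end{proof}

\section{The main theorem and its applications}
For an ideal $\cI$ of the category $\rmods R$ with $\cI^2=\cI$, let $\cT_\cI$ consist of the functors in $(\rmods R,\Ab)$ which vanish on all morphisms in $\cI$. The assignment $\cI\mapsto\cT_\cI$ is a bijection from the idempotent ideals to the Serre subcategories which are closed under products and coproducts \cite[Theorem 4.5]{psv}. The quotient $(\rmods R,\Ab)/\cT_\cI$ is a Grothendieck category, and the quotient functor $p_\cI$ has fully faithful adjoints on both sides \cite[Theorem 4.3 and Corollary 4.4]{psavit}. Composing these with $D_L$ and $D_R$ shows that
$$D_\cI=p_\cI^\op D_A:\cA\to\big((\rmods R,\Ab)/\cT_\cI\big)^\op$$
gives a recollement.

\begin{thm}[Universality of the Auslander-Gruson-Jensen recollement]\label{main}
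Let $q:\fp(R\Lmods,\Ab)\to\cB$ give a recollement. For any ring $R$, the following are equivalent.
\begin{enumerate}
\item $q$ is equivalent to $D_\cI$ for a unique idempotent ideal $\cI$ of $\rmods R$.
\item $\cB^\op$ is a Grothendieck category.
\item $q\cong\bar qD_A$ for some exact functor $\bar q:(\rmods R,\Ab)^\op\to\cB$.
\end{enumerate}
If $R$ is countable, or if \textup{(H)} holds, they are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{3}
\item $\cB$ has a generator.
\item $\cB$ has a cogenerator.
\item $\cK_\lambda\subseteq\Ker(q)$ for some regular cardinal $\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
We show that 1, 2 and 3 are all equivalent to
\begin{equation}\label{kernels}
\Ker(D_A)\subseteq\Ker(q).
\end{equation}
It is clear that 1 implies 2 and that 3 implies \eqref{kernels}.

Assume 2. The functor $t:R\Lmods\to\cB^\op$ with $tX=q(X,-)$ preserves colimits, since the Yoneda embedding turns colimits into limits and $q$ preserves limits. A pure monomorphism $g$ is a direct limit of split monomorphisms, and direct limits are exact in $\cB^\op$. So $tg$ is a monomorphism, which means that $qF_g=0$. This gives \eqref{kernels}.

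Assume \eqref{kernels}, and put $\bar q=qD_R$. The unit $F\to D_RD_AF$ has its kernel and cokernel in $\Ker(D_A)$, so $q$ inverts it, and $q\cong\bar qD_A$. It follows that $qD_L\cong\bar qD_AD_L\cong\bar q$. Thus $\bar q$ is both a composite of right adjoints and a composite of left adjoints, so it preserves all limits and colimits. This gives 3. It also shows that the kernel of $\bar q$ is a Serre subcategory closed under products and coproducts, say $\cT_\cI$, and then $\Ker(q)=\Ker(D_\cI)$. As $D_A$ is essentially surjective, $\Ker(D_\cI)$ determines $\cT_\cI$, and hence $\cI$. This gives 1.

A Grothendieck category has a generator and a cogenerator, so 2 implies 4 and 5. By Lemma \ref{admissible}, each of 4 and 5 implies 6, and 6 implies that $\{q_*B:B\in\cB\}$ is admissible. If $R$ is countable or (H) holds, Theorem \ref{pure} then gives $qF_g=0$ for every pure monomorphism $g$, which is \eqref{kernels}.
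\end{proof}

For the kernels $\cK_\lambda$ themselves, our results need no hypothesis on the ring or on set theory. Recall that a module is \textbf{$\lambda$-pure-injective} if it is injective with respect to the $\lambda$-pure monomorphisms, and that $R$ is \textbf{left pure semisimple} if every left module is pure-injective.

\begin{cor}\label{lambda}
For any ring $R$ and any uncountable regular cardinal $\lambda$, the following are equivalent.
\begin{enumerate}
\item $\cK_\lambda$ is the kernel of a recollement of $\fp(R\Lmods,\Ab)$.
\item Every module has a $\lambda$-pure monomorphism to a $\lambda$-pure-injective module.
\item $R$ is left pure semisimple.
\end{enumerate}
\end{cor}
\begin{proof}
If 3 holds then all pure monomorphisms split. So $\cK_\lambda=0$ and every module is $\lambda$-pure-injective, giving 1 and 2.

Assume 1 or 2. By Lemma \ref{basic}(1) and \eqref{yoneda}, a morphism $g$ is $\cA_\lambda$-monic if and only if it is a $\lambda$-pure monomorphism, if and only if $F_g\in\cK_\lambda$. Therefore $\cA_\lambda$ is admissible: (A2) comes from Lemma \ref{admissible} in case 1, and is immediate in case 2.

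Let $\Sigma$ be a countable $\aleph_0$-solvable system over a module $X$. It is given by a morphism $a:A\to B$ between countably generated free modules and a morphism $c:A\to X$, and it is solvable exactly when the class $\xi\in F_aX$ of $c$ is zero. Let $g:X\to Y$ be the pushout of $a$ along $c$, so that $F_a(g)\xi=0$. Then $g$ is a pure monomorphism, being the direct limit of the split monomorphisms obtained in the same way from the finite subsets of $\Sigma$. Its cokernel is $\Coker(a)$, which is countably presented. By Lemma \ref{detect} and Theorem \ref{step}, $F_a(g')\xi=0$ for some $\aleph_1$-pure monomorphism $g'$. Since $F_a\in\cA_{\aleph_1}$, we get $\xi=0$. So all countable $\aleph_0$-solvable systems are solvable.

The rest is a standard argument. Suppose that a module $M$ has a strictly descending chain $\phi_0(M)\supset\phi_1(M)\supset\cdots$ of pp-definable subgroups, and choose $a_n\in\phi_n(M)\setminus\phi_{n+1}(M)$. The conditions
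$$y-(a_0,\dots,a_n,0,0,\dots)\in\phi_{n+1}(M^{(\omega)})\qquad(n<\omega)$$
amount to a countable $\aleph_0$-solvable system over $M^{(\omega)}$. A solution $y$ would have every coordinate non-zero, which is impossible. So every module has the descending chain condition on pp-definable subgroups, and is therefore pure-injective \cite[Theorem 4.4.5]{prest}.
\end{proof}

Let $\cS$ be a set of modules. A short exact sequence is \textbf{$\cS$-pure} if $(N,-)$ is exact on it for every $N\in\cS$. Warfield \cite{warfield} showed that there are enough $\cS$-pure-injective modules when $\cS$ consists of finitely presented modules. We obtain a result in the opposite direction.

\begin{cor}
Suppose that $R$ is countable or that \textup{(H)} holds, and let $\cS$ be any set of modules. If every module has an $\cS$-pure monomorphism to an $\cS$-pure-injective module, then every module in $\cS$ is pure-projective.
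\end{cor}
\begin{proof}
Let $\cX$ consist of $(R,-)$ and the functors $\Ext^1(N,-)$ with $N\in\cS$. The $\cX$-monic morphisms are the $\cS$-pure monomorphisms. Condition (A1) holds because $\cX$ is a set, and (A2) holds by assumption. By Theorem \ref{pure}, every pure-exact sequence is $\cS$-pure.
\end{proof}

\begin{ex}
The recollements of $\fp(\Ab,\Ab)$ whose quotient has a generator correspond bijectively to the subsets of $\{\Z\}\cup\{\Z/p^n:p\text{ prime},\ n\geqslant1\}$. In particular, there are exactly $2^{\aleph_0}$ of them up to equivalence.

Indeed, the identity maps of the groups in such a subset generate an idempotent ideal of $\rmods\Z$, and different subsets give different ideals. By Theorem \ref{main}, it remains to see that an idempotent ideal $\cI$ equals the ideal $\cI'$ generated by the identity maps which it contains. It is enough to consider maps between indecomposable groups.

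A non-zero non-isomorphism $\Z/p^s\to\Z/p^t$ is multiplication by an integer whose $p$-adic valuation $c$ satisfies $2c+s-t\geqslant1$. Adding these inequalities shows that a composite $\Z/p^a\to\Z/p^b$ of $a+b$ non-isomorphisms between indecomposables is zero. Since $\cI=\cI^{a+b}$, the ideals $\cI$ and $\cI'$ agree on maps with finite domain. They agree on maps $\Z\to\Z$, because $\cI(\Z,\Z)$ is an idempotent ideal of $\Z$. Finally, a map $\Z\to\Z/p^b$ in $\cI=\cI^2$ is a sum of composites, each having a factor in $\cI$ of one of these two kinds.
\end{ex}

\begin{rmk}
Some restriction on $\cB$ is needed in Theorem \ref{main}. The identity functor of $\cA$ gives a recollement, and it factors through $D_A$ only when $R$ is left pure semisimple.
\end{rmk}

\begin{rmk}
We have not decided whether conditions 4--6 of Theorem \ref{main} imply conditions 1--3 for uncountable rings in ZFC. Countability enters the proof only through Lemma \ref{ext}. By the theorem, a counterexample would refute (H), and so would imply that $0^\sharp$ exists.
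\end{rmk}

\begin{thebibliography}{99}
\bibitem{chase} S.~U. Chase, On direct sums and products of modules, \emph{Pacific J. Math.} 12 (1962), 847--854.
\bibitem{cis} M. Cort\'es-Izurdiaga and J. \v{S}aroch, The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules, arXiv:2104.08602.
\bibitem{cb} W. Crawley-Boevey, Locally finitely presented additive categories, \emph{Comm. Algebra} 22 (1994), 1641--1674.
\bibitem{dr1} S. Dean and J. Russell, The Auslander-Gruson-Jensen recollement, arXiv:1606.04175.
\bibitem{dr2} S. Dean and J. Russell, Derived recollements and generalised AR formulas, arXiv:1612.01651.
\bibitem{em} P.~C. Eklof and A.~H. Mekler, \emph{Almost Free Modules}, revised edition, North-Holland, 2002.
\bibitem{gt} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, second edition, de Gruyter, 2012.
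\bibitem{jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.
\bibitem{krause} H. Krause, Functors on locally finitely presented additive categories, \emph{Colloq. Math.} 75 (1998), 105--132.
\bibitem{psv} C.~E. Parra, M. Saor\'in and S. Virili, Torsion pairs in categories of modules over a preadditive category, arXiv:1904.03071.
\bibitem{prest} M. Prest, \emph{Purity, Spectra and Localisation}, Cambridge University Press, 2009.
\bibitem{psavit} C. Psaroudakis and J. Vit\'oria, Recollements of module categories, arXiv:1304.2692.
\bibitem{st} J. \v{S}aroch and J. Trlifaj, Test sets for factorization properties of modules, \emph{Rend. Sem. Mat. Univ. Padova} 144 (2020), 217--238.
\bibitem{shelah} S. Shelah, Diamonds, \emph{Proc. Amer. Math. Soc.} 138 (2010), 2151--2161.
\bibitem{taylor} W. Taylor, Residually small varieties, \emph{Algebra Universalis} 2 (1972), 33--53.
\bibitem{warfield} R.~B. Warfield, Jr., Purity and algebraic compactness for modules, \emph{Pacific J. Math.} 28 (1969), 699--719.
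\end{thebibliography}
\end{document}
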